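\documentclass{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bH}{\overline{H}}
\begin{document}
\title{Vickrey Auctions for Irregular Combinatorial Markets: $O(m)$ Extra Bidders Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bulow and Klemperer showed that, with one item and i.i.d.\ regular bidders, one
more bidder is worth more than an optimal auction. We prove a version of their
theorem for combinatorial auctions whose bidders are neither identically
distributed nor regular. There are $m$ items and $n$ subadditive bidders. Each
bidder is drawn from his own mixture of $k$ population groups, and within a group
the single-item values are independent and regular. We show that there is a list
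of $O(m)$ extra bidders, depending only on the groups, with which the VCG auction
earns a constant fraction of the optimal Bayesian revenue of the original market,
for every $n$ and $k$. The fraction is $1/4-\epsilon$ in general and
$1/2-\epsilon$ for additive or unit-demand bidders. With $O((n+m)/\epsilon^2)$
extra bidders it becomes $1-\epsilon$. For fixed small $\epsilon$, both numbers of
bidders are optimal up to constant factors. For a single item, one extra bidder
suffices for every mixture: the right recruit secures $3/8$ of the optimal
revenue, and the right recruit is worth at least as much as the best anonymous
reserve price.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who wants more revenue can design a better auction or find more bidders.
Bulow and Klemperer~\cite{BK96} settled this choice for one item and i.i.d.\
regular values: the Vickrey auction with $n+1$ bidders earns at least as much as
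the optimal auction with $n$. Their advice would be most useful where optimal
auctions are hardest to run, namely in markets with many items and with bidders
who differ from one another and have irregular distributions. In this paper we
determine, up to constant factors, how many extra bidders such a market needs.

\paragraph{Markets are made of groups.}
We use the model of Sivan and Syrgkanis~\cite{SS13}. The population consists of
$k$ groups, each with regular values, and every bidder is drawn from some mixture
of the groups. The auction does not see a bidder's group, but an advertising
campaign can be aimed at one. For a single item, Sivan and Syrgkanis showed that
one recruit per group lets the Vickrey auction earn half of the optimal revenue,
and that one recruit is enough if some group dominates the others in hazard rate.
The model contains the standard setting of non-identical regular bidders: give
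each bidder a group of his own, so that recruits are copies of existing bidders.
With several items, mixing also makes a bidder's values correlated across items.

\paragraph{What should the number of recruits depend on?}
Earlier work measures the size of the campaign by the number of
bidders~\cite{HR09} or the number of groups~\cite{SS13}. Fu, Liaw and
Randhawa~\cite{FLR19} removed this dependence for regular bidders and identical
items. We show that, for a constant approximation, only the number of items
matters. This remains true with heterogeneous items, combinatorial valuations and
arbitrary mixtures.

\begin{example}[An illustrative example]
A reseller offers $m$ different used cameras. Collectors value several of them,
students want only one, and dealers have complicated preferences over lots. Each
kind of buyer splits further by region and income, so there may be far more groups
than cameras. Which groups should the reseller approach, and for how many bidders?

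Our answer is to look for floor prices, one per camera, with two properties. A
single buyer from any group is unlikely to want anything at these prices. Yet a
suitable list of $O(m)$ recruits is likely to want each camera several times over.
Such prices always exist. They are never announced: the reseller invites the list
and runs the VCG auction without reserves.
\end{example}

\subsection*{Our Results}

Throughout, the benchmark is the optimal randomized, Bayesian incentive compatible
mechanism for the original bidders, run by a seller who sees every bidder's group.

\paragraph{First result (Main result, Section~\ref{sec:targeted}): Targeted
advertising in combinatorial auctions.}
For subadditive bidders, $O(m/\epsilon^2)$ recruits give the VCG auction a
$1/4-\epsilon$ fraction of the optimal revenue. For additive and unit-demand
bidders, and more generally for constrained additive ones, the fraction is
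$1/2-\epsilon$. The list of recruits depends only on the groups' single-item value
distributions. The same list works for every $n$ and all mixture probabilities.

\paragraph{Second result (Section~\ref{sec:nontargeted}): Almost all of the
optimal revenue.}
Suppose that the seller also advertises without targeting, so that each original
bidder is replaced by $c$ independent draws from his mixture. With the same list
of recruits, the loss caused by asymmetry vanishes as $c$ grows. In total,
$O((n+m)/\epsilon^2)$ extra bidders give a $1-\epsilon$ fraction of the optimal
revenue.

\paragraph{Tightness.}
Any constant fraction requires $\Omega(m)$ extra bidders, and a $1-\epsilon$
fraction with $\epsilon\le 1/5$ requires $\Omega(n/\sqrt{\epsilon})$. Thus the
number needed is $\Theta(m)$ for every fixed fraction below $1/4$, and
$\Theta(n+m)$ for every fixed fraction in $[4/5,1)$. No number that depends only
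on $n$ and $m$ guarantees the full optimal revenue. We do not determine the best
constants or the best dependence on $\epsilon$. Also, our list comes from a fixed
point theorem, and we do not give an efficient algorithm to find it.

\paragraph{Third result (Section~\ref{sec:one}): One extra bidder for one item.}
For a single item, one recruit from the group with the highest $60$th percentile
gives $3/8$ of the optimal revenue. Compared with~\cite{SS13}, this replaces $k$
recruits by one and drops the dominance assumption, at the price of $3/8$ in place
of $1/2$. The guarantee in~\cite{FLR19}, for regular bidders only, is $0.108$.

\paragraph{Fourth result (Section~\ref{sec:reserve}): One extra bidder versus a
reserve.}
For a single item and any anonymous reserve price, one recruit from the group most
likely to meet that reserve is worth at least as much as the reserve. There is no
approximation loss here, and the case $k=1$ is the theorem of Bulow and Klemperer.

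\paragraph{Related Work.}
For non-identical regular single-parameter bidders, Hartline and
Roughgarden~\cite{HR09} obtain half of the optimal revenue by duplicating every
bidder. Fu et al.~\cite{FLR19} obtain a constant fraction with one duplicate per
unit of supply, and Feng and Jin~\cite{FJ24} extend results of this kind to
quasi-regular distributions. Together with~\cite{SS13}, these are the works
closest to ours. For heterogeneous items, Roughgarden, Talgam-Cohen and
Yan~\cite{RTY12} treat unit-demand bidders, and Eden et al.~\cite{EFFTW17} began
the study of competition complexity for i.i.d.\ additive bidders, continued
in~\cite{FFR18,BW19,CS21,DRWX24}. Recent work on multi-unit
auctions~\cite{BFL26} and on bundling~\cite{Hua26} also concerns symmetric bidders.
Goldner and Karlin~\cite{GK16} give a prior-independent auction, different from
VCG, for additive bidders. We know of no earlier result for heterogeneous items and
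asymmetric bidders in which the number of recruits is independent of $n$ and $k$.

Our upper bound on the optimal revenue combines known tools: the ex ante
relaxation~\cite{Ala14,CM16}, the separate treatment of a bidder's favorite
item~\cite{CDW16,CZ17}, and the discounting of a menu to absorb errors in
valuations~\cite{CHK07,RW15}. The prices in Lemma~\ref{lem:item} are balanced as in
prophet inequalities~\cite{SC84}. Bounding VCG revenue by the values of losing
bidders is an idea from~\cite{RTY12}. In our setting the relevant bidders may win
other items, and VCG revenue is not monotone in the values even in matching
markets~\cite{Har26}, so Lemma~\ref{lem:vcg} uses a longer reallocation. The other
new ingredient is the choice of floors and recruits in Lemma~\ref{lem:list}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic model.}
There are $m$ items and $n$ bidders with quasi-linear utilities. A valuation is a
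monotone, subadditive function $v:2^{[m]}\to\mathbb{R}_+$ with $v(\emptyset)=0$. We
write $v_j=v(\{j\})$, so that
\[
\max_{j\in S}v_j\;\le\; v(S)\;\le\;\sum_{j\in S}v_j .
\]
For a vector $\tau$ indexed by items, let $\tau(S)=\sum_{j\in S}\tau_j$.

The VCG auction chooses an allocation $(S_i)$ of maximum welfare $W$. Bidder $i$
pays $W_{-i}-(W-v_i(S_i))$, where $W_{-i}$ is the maximum welfare without him. With
$N$ bidders the revenue is $\sum_i W_{-i}-(N-1)W$, which does not depend on how
ties are broken. For $m=1$ this is the Vickrey auction.

\paragraph{Distributions.}
A group $t\in[k]$ is a distribution over valuations under which $v_1,\dots,v_m$ are
independent and regular. Let $G_{t,j}$ be the cdf of $v_j$, and write $\bG=1-G$.
Nothing further is assumed about the values of larger bundles. The group is
\emph{constrained additive} if
$v(S)=\max\{\sum_{j\in I}v_j: I\subseteq S,\ I\in\mathcal I_t\}$ for a fixed
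downward-closed family $\mathcal I_t$ that contains all singletons. Additive and
unit-demand valuations are special cases. Bidders are independent, and bidder $i$
comes from group $t$ with probability $p_{i,t}$. A \emph{recruit} is an additional
independent bidder from a group that the seller chooses.

\paragraph{Regularity.}
A cdf $G$ is regular if it has a positive density $g$ on its support, the support
is an interval in $\mathbb{R}_+$, and $\phi(x)=x-\bG(x)/g(x)$ is non-decreasing.
Let $x_0$ be the bottom of the support. Then
$x\bG(x)=x_0-\int_{x_0}^x\phi\,dG\ge-\phi(x)G(x)$, which rearranges to
$xg(x)\ge G(x)\bG(x)$. Hence $x\bG(x)/G(x)$ is non-increasing, and
\begin{equation}
\label{eq:qr}
x\,\bG(x)\,G(z)\;\ge\; z\,\bG(z)\,G(x)\qquad\text{for all }0\le x\le z .
\end{equation}
This property is called quasi-regularity in~\cite{FJ24}. Apart from continuity, it
is all that we use. It implies that $z\bG(z)$ is bounded.

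\paragraph{Revenue Objective.}
$\OPT$ is the supremum of the expected revenue from the $n$ original bidders over
all randomized, Bayesian incentive compatible, interim individually rational
mechanisms with non-negative payments. The mechanism is told each bidder's group,
which can only increase $\OPT$. We write $\VCG$ for the expected revenue of the VCG
auction in the enlarged market under discussion. Finally,
\[
U_{t,j}(\theta)=\sup_{z\ge\theta}\,(z-\theta)\,\bG_{t,j}(z)
\]
is the best profit from posting a price for item $j$ to a bidder of group $t$ when
the item costs the seller $\theta$.

\section{Targeted Advertising in Combinatorial Auctions}
\label{sec:targeted}

This section proves our main result.

\begin{theorem}
\label{thm:main}
Fix any $k$ groups and an integer $K\ge 9$. There is a list of $3K^2m$ recruits,
depending only on $K$ and the distributions $G_{t,j}$, with the following property.
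For every $n$ and all mixture probabilities, the market enlarged by this list
satisfies
\[
\VCG\;\ge\;\frac14\Big(1-\frac8K\Big)\OPT .
\]
If all groups are constrained additive, then $\frac14$ can be replaced by
$\frac12$.
\end{theorem}

The proof shows that the enlarged market behaves almost like $m$ separate
single-item markets. Lemma~\ref{lem:list} chooses the recruits, and
Lemma~\ref{lem:vcg} bounds the VCG revenue from below by one price per item.
Lemmas~\ref{lem:item} and~\ref{lem:bidder} then bound $\OPT$ from above by the same
prices.

Let $\beta=1/K$. Given floors $\tau\in\mathbb{R}_+^m$, we say that a bidder is
\emph{focused on $j$} if $v_j>\tau_j$ and $v_l\le\tau_l$ for all $l\ne j$. Let $D$
be the random set of items on which fewer than $K$ recruits are focused.

\begin{lemma}
\label{lem:list}
There are floors $\tau$ and a list of $3K^2m$ recruits such that
\begin{equation}
\label{eq:small}
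\sum_{j}\bG_{t,j}(\tau_j)\le\beta\quad\text{for every group }t,
\end{equation}
and $\E[\tau(D)]\le 2\beta\,\tau([m])$.
\end{lemma}
\begin{proof}
Choose $T$ with $\bG_{t,j}(T)\le\beta/m$ for all $t$ and $j$, and let $\Delta$ be
the simplex of distributions on groups. To each
$(\mu,\tau)\in\Delta\times[0,T]^m$ assign the set of pairs $(\mu',\tau')$ in the
same domain such that
\[
\mu'\text{ maximizes }\sum_t\mu'_t\sum_j\bG_{t,j}(\tau_j),
\qquad\text{and}\qquad
\sum_t\mu_t\bG_{t,j}(\tau'_j)=\frac{\beta}{m}\ \text{ for all }j .
\]
The functions $\bG_{t,j}$ are continuous and non-increasing, and equal $1$ at zero.
So this correspondence has non-empty convex values and a closed graph. By
Kakutani's theorem it has a fixed point $(\mu,\tau)$. There the $\mu$-average of
$\sum_j\bG_{t,j}(\tau_j)$ is $\beta$, and this average is also the maximum over
$t$. This gives~\eqref{eq:small}.

Now draw the group of each recruit independently from $\mu$. By~\eqref{eq:small}
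and independence across items, a bidder of group $t$ is focused on $j$ with
probability at least $(1-\beta)\bG_{t,j}(\tau_j)$. The number of recruits focused
on $j$ is therefore binomial with mean
$M\ge 3K^2m\cdot(1-\beta)\beta/m\ge 2K$. By Chebyshev's inequality,
$\Pr[j\in D]\le M/(M/2)^2\le 2\beta$. Hence $\E[\tau(D)]\le2\beta\,\tau([m])$ on
average over the random list, and some fixed list does at least as well.
\qed\end{proof}

Fix these floors and this list. Let $Z_j$ be the second-highest value for item $j$
among the original bidders focused on $j$. If there are fewer than two such
bidders, let $Z_j=\tau_j$. In both cases $Z_j\ge\tau_j$.

\begin{lemma}
\label{lem:vcg}
For every realization of the valuations, the VCG revenue in the enlarged market is
at least
\[
\sum_j Z_j\;-\;2\tau(D)\;-\;\frac{\tau([m])}{K-2}.
\]
\end{lemma}
\begin{proof}
By monotonicity, we may take a welfare-maximizing allocation $(S_i)$ that assigns
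every item. Let $u_i=v_i(S_i)$. Call a bidder a \emph{spare for $j$} if he is
focused on $j$ but does not receive it. Each bidder is a spare for at most one
item. A spare $i$ values each item of $S_i$ at no more than its floor, so
$u_i\le\tau(S_i)$. In particular, the sum of $u_i$ over all spares is at most
$\tau([m])$.

An item $l\notin D$ has at least $K-1$ spares. Let $d_l$ be the second-smallest
$u_i$ among them. At least $K-2$ of these spares have $u_i\ge d_l$. For $l\in D$,
put $d_l=\tau_l$. Then
\begin{equation}
\label{eq:d}
\sum_l d_l\;\le\;\tau(D)+\frac{\tau([m])}{K-2}.
\end{equation}

If item $j$ has a spare, let $r(j)$ be the spare who values it most, and let $b_j$
be that value. Otherwise put $b_j=0$. At most one bidder focused on $j$ receives
$j$. Hence $b_j\ge Z_j$ if $j\notin D$, and $b_j\ge Z_j-\tau_j$ in any case.
Therefore
\begin{equation}
\label{eq:b}
\sum_j b_j\;\ge\;\sum_j Z_j-\tau(D).
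\end{equation}

Fix a bidder $i$. Remove him and change the allocation in two steps.
\begin{enumerate}
\item For each $j\in S_i$ that has a spare, $r(j)$ gives up his bundle and receives
$\{j\}$.
\item For each item $l\notin D$ given up in the first step, choose a spare
$i'\ne i$ for $l$ with $u_{i'}\le d_l$. One exists because two spares for $l$
satisfy this inequality. He gives up his bundle and receives $\{l\}$.
\end{enumerate}
None of the bidders who move is $i$. They are distinct, since they are focused on
distinct items. So the result is an allocation to the bidders other than $i$.

We compare its welfare with $W-u_i$. Bidder $r(j)$ gains $b_j$ and loses at most
$\tau(S_{r(j)})$. For each $l\in S_{r(j)}\setminus D$, the second step recovers at
least $\tau_l-d_l$. As $d_l=\tau_l$ on $D$, the net gain associated with $j$ is at
least $b_j-d(S_{r(j)})$. Thus bidder $i$ pays at least
\[
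\sum_{j\in S_i}\big(b_j-d(S_{r(j)})\big),
\]
where items without a spare contribute zero. The bundles $S_{r(j)}$ are disjoint,
so summing over $i$ gives revenue at least $\sum_j b_j-\sum_l d_l$. Now
apply~\eqref{eq:d} and~\eqref{eq:b}.
\qed\end{proof}

Define the prices
\[
\theta_j=\frac{\E[Z_j]}{1-\beta}\;\ge\;\tau_j .
\]
They are finite: each $z\bG_{t,j}(z)$ is bounded, so $\Pr[Z_j>z]=O(z^{-2})$. The
next lemma shows that little profit is available above them.

\begin{lemma}
\label{lem:item}
For every item $j$,\ \
$\displaystyle\sum_{i,t}p_{i,t}\,U_{t,j}(\theta_j)\le\frac{\theta_j}{1-\beta}$.
\end{lemma}
\begin{proof}
We drop the index $j$. For an original bidder $i$, let $\hat v_i$ be his value for
the item if he is focused on it, and zero otherwise. For $x\ge\tau$,
\[
\Pr[\hat v_i>x\mid i\text{ is in group }t]=\gamma_t\,\bG_t(x),
\]
where $\gamma_t\ge1-\beta$ is the probability that no other item is valued above
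its floor. Let $h_i=\max\{\tau,\max_{i'\ne i}\hat v_{i'}\}$, which is independent
of bidder $i$. At most one bidder has $\hat v_i>h_i$, and for that bidder $Z=h_i$.

For $\tau\le h\le z$, inequalities~\eqref{eq:qr} and~\eqref{eq:small} give
$h\bG_t(h)\ge G_t(h)\,z\bG_t(z)\ge(1-\beta)\,z\bG_t(z)$. Hence, for all $z\ge\tau$,
\begin{equation}
\label{eq:pay}
\E\big[h_i\one\{\hat v_i>h_i,\ h_i\le z\}\,\big|\, i\text{ is in group }t\big]
\;\ge\;(1-\beta)\,\gamma_t\,z\bG_t(z)\,\Pr[h_i\le z].
\end{equation}

We use~\eqref{eq:pay} twice. First take a common $z$, multiply by $p_{i,t}$, and sum
over $i$ and $t$. This gives
\[
\E[Z\one\{Z\le z\}]\;\ge\;(1-\beta)\,z\Pr[\text{exactly one }\hat v_i\text{ exceeds }z].
\]
If two or more exceed $z$, then $Z>z$. So
$\E[Z]\ge(1-\beta)\,z\Pr[\max_i\hat v_i>z]$. In particular $z\Pr[h_i>z]\le\theta$,
or equivalently $z\Pr[h_i\le z]\ge z-\theta$.

Next use an arbitrary price $z_t\ge\theta$ for each group $t$. Summing in the same
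way,
\[
\E[Z]\;\ge\;(1-\beta)\sum_{i,t}p_{i,t}\,\gamma_t\,\bG_t(z_t)\,(z_t-\theta).
\]
Take the supremum over the prices $z_t$, and use $\gamma_t\ge1-\beta$ and
$\E[Z]=(1-\beta)\theta$.
\qed\end{proof}

It remains to bound what an arbitrary mechanism can collect from one bidder.

\begin{lemma}
\label{lem:bidder}
Consider a truthful, individually rational mechanism for one bidder from group $t$.
As functions of his valuation, let $x_j$ be the probability that he receives item
$j$, and let $\pi\ge0$ be his expected payment. Put $U=\sum_jU_{t,j}(\theta_j)$.
Then for every $\eta\in(0,1)$,
\[
\E[\pi]\;\le\;\frac1\eta\sum_j\theta_j\E[x_j]+\Big(\frac\beta\eta+\frac1{1-\eta}\Big)U .
\]
If the group is constrained additive, then
$\E[\pi]\le\sum_j\theta_j\E[x_j]+(1+\beta)U$.
\end{lemma}
\begin{proof}
We begin with two estimates.

\emph{The non-favorite items.} The bidder's \emph{favorite} is the item that
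maximizes $v_j-\theta_j$, with ties broken by index. Let $Y$ be the sum of
$(v_l-\theta_l)^+$ over the other items. If $N_y$ counts the items with
$v_l>\theta_l+y$, then $Y=\int_0^\infty(N_y-1)^+dy$. By independence,
$\E[(N_y-1)^+]\le\E\binom{N_y}{2}\le\frac12(\E N_y)^2$. Moreover
$\E N_y\le\beta$ by~\eqref{eq:small}, and $\E N_y\le U/y$ by the definition of $U$.
Therefore
\begin{equation}
\label{eq:Y}
\E[Y]\;\le\;\frac12\int_0^\infty\min\{\beta,U/y\}^2\,dy\;=\;\beta U .
\end{equation}

\emph{A single item.} Let $w\ge0$ be a convex function on $\mathbb{R}_+$ whose right
derivative $w'$ lies in $[0,1]$. Define
$\Pi_{j,w}(y)=\big((y-\theta_j)w'(y)-w(y)\big)^+$. This vanishes for
$y\le\theta_j$. For $y>\theta_j$ we have $w(y)\ge\int_{\theta_j}^yw'$, so
$\Pi_{j,w}(y)\le\int_{(\theta_j,y]}(z-\theta_j)\,dw'(z)$. The measure $dw'$ has mass
at most one, and hence
\begin{equation}
\label{eq:Pi}
\E[\Pi_{j,w}(v_j)]\;\le\;\int(z-\theta_j)^+\,\bG_{t,j}(z)\,dw'(z)\;\le\;U_{t,j}(\theta_j).
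\end{equation}
Since $v_j$ has no atoms, $w$ is almost surely differentiable at $v_j$.

\emph{Subadditive groups.} An \emph{option} $o$ is either a possible report, with
item probabilities $x^o_j$ and payment $\pi^o$, or the null option, for which all
these numbers are zero. For each item define
\[
w_j(y)=\sup_o\big\{x^o_j(y-\theta_j)-(1-\eta)\pi^o\big\}.
\]
This function satisfies the assumptions of~\eqref{eq:Pi}, and it does not depend on
the true valuation.

Consider a valuation with favorite $j$, and suppose that $w_j$ is differentiable at
$v_j$. Put $e=\sum_{l\ne j}x_lv_l$. By subadditivity, the truthful utility is at
most $x_jv_j+e-\pi$. By monotonicity, option $o$ gives utility at least
$x_j^ov_j-\pi^o$. So truthfulness and individual rationality imply
$x_j^ov_j-\pi^o\le x_jv_j+e-\pi$ for every $o$. Consequently
\begin{align*}
x_j^o(v_j-\theta_j)-(1-\eta)\pi^o
&=(1-\eta)(x_j^ov_j-\pi^o)+x_j^o(\eta v_j-\theta_j)\\
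&\le(1-\eta)(x_jv_j+e-\pi)+\eta\,x_j^o(v_j-\theta_j).
\end{align*}
Take a sequence of options along which the left side tends to $w_j(v_j)$. Every
limit point of $x^o_j$ along this sequence is a subgradient of $w_j$ at $v_j$, so
$x_j^o\to w_j'(v_j)$. Passing to the limit and subtracting $\eta w_j(v_j)$ gives
\[
(1-\eta)\,w_j(v_j)\;\le\;(1-\eta)(x_jv_j+e-\pi)+\eta\,\Pi_{j,w_j}(v_j).
\]
The truthful report is itself an option, so
$w_j(v_j)\ge x_j(v_j-\theta_j)-(1-\eta)\pi$. Substituting this and rearranging,
\[
\pi\;\le\;\frac{\theta_jx_j+e}{\eta}+\frac{\Pi_{j,w_j}(v_j)}{1-\eta}
\;\le\;\frac1\eta\Big(\sum_l\theta_lx_l+Y\Big)+\frac1{1-\eta}\sum_l\Pi_{l,w_l}(v_l).
\]
Take expectations and apply~\eqref{eq:Y} and~\eqref{eq:Pi}.

\emph{Constrained additive groups.} Replace each allocated bundle by a subset in
$\mathcal I_t$ that is best for the reported valuation. This preserves truthful
utilities and payments. It does not raise any $x_j$ or the utility of any
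misreport. We may therefore assume that option $o$ has utility
$\sum_lx_l^ov_l-\pi^o$.

Fix an item $j$ and the values $v_{-j}$ of the other items. Let $w(y)$ be the
supremum of the utility over all options when $v_j=y$. The truthful report attains
this supremum, so $w'(v_j)=x_j$ almost surely. Whenever $j$ is the favorite,
\[
\pi=\sum_lx_lv_l-w(v_j)\;\le\;\sum_l\theta_lx_l+Y+\Pi_{j,w}(v_j).
\]
As $v_j$ is independent of $v_{-j}$, we can apply~\eqref{eq:Pi} conditionally on
$v_{-j}$. Summing the last term over $j$ and using~\eqref{eq:Y} finishes the proof.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\Theta=\sum_j\theta_j$ and $\mathcal U=\sum_{i,t,j}p_{i,t}U_{t,j}(\theta_j)$.
We have $\tau_j\le\E[Z_j]$ and $4/K+1/(K-2)\le6\beta$. So Lemmas~\ref{lem:list}
and~\ref{lem:vcg} give
\begin{equation}
\label{eq:lower}
\VCG\;\ge\;(1-6\beta)\sum_j\E[Z_j]\;=\;(1-6\beta)(1-\beta)\,\Theta .
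\end{equation}

Take any mechanism allowed in the definition of $\OPT$. Fix a bidder $i$ and his
group $t$, and average over the other bidders. The result is a single-bidder
mechanism of the kind in Lemma~\ref{lem:bidder}. Multiply the bound of that lemma
by $p_{i,t}$ and sum. Each item is allocated with total probability at most one, so
\begin{align}
\OPT&\le\frac\Theta\eta+\Big(\frac\beta\eta+\frac1{1-\eta}\Big)\mathcal U
&&\text{for all }\eta\in(0,1),\label{eq:upper}\\
\OPT&\le\Theta+(1+\beta)\,\mathcal U
&&\text{for constrained additive groups.}\label{eq:upperadd}
\end{align}
By Lemma~\ref{lem:item}, $\mathcal U\le\Theta/(1-\beta)$. With $\eta=1/2$, the two
bounds become $4\Theta/(1-\beta)$ and $2\Theta/(1-\beta)$. The theorem follows
from~\eqref{eq:lower}, because $(1-6\beta)(1-\beta)^2\ge1-8\beta$.
\qed\end{proof}

\begin{remark}
The list does not depend on the mixture probabilities, so the theorem can be applied
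to each realized assignment of bidders to groups. It therefore holds when the
bidders' groups are arbitrarily correlated, against a seller who learns all the
groups and then runs the optimal mechanism for them.
\end{remark}

\begin{remark}
Lemma~\ref{lem:vcg} also applies to the valuations $S\mapsto\max_{j\in S}v_j$. So
Theorem~\ref{thm:main}, and likewise Theorem~\ref{thm:near} below, holds for the VCG
auction restricted to matchings. That auction is truthful, asks each bidder for only
$m$ numbers, and runs in polynomial time.
\end{remark}

\paragraph{Lower bound.}
The number of recruits must grow linearly with $m$, even if the seller may choose
them with full knowledge of the distributions. The first of the two examples below
is the familiar one of excess supply (see~\cite{RTY12,EFFTW17}).

\begin{proposition}
\label{prop:m}
For all $n$, $m$, $\gamma\in(0,1]$ and integers $s<\gamma m/2$, there is a market of
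constrained additive bidders in which every list of $s$ recruits gives
$\VCG<\gamma\,\OPT$.
\end{proposition}
\begin{proof}
Let $\delta>0$ be small. If $n\le m/2$, use a single group of unit-demand bidders
whose item values are uniform on $[1,1+\delta]$. Then $\OPT\ge1$. The enlarged market
has $N\le m$ bidders, and each of them receives value at least $1$. So each pays at
most $(N-1)(1+\delta)-(N-1)$, and $\VCG\le m^2\delta$.

If $n>m/2$, let $n'=\min\{n,m\}$ and use additive bidders, each in his own group.
Bidder $i\le n'$ has a value uniform on $[1,1+\delta]$ for item $i$. All other values
are uniform on $[0,\delta]$. Then $\OPT\ge n'>m/2$. Each recruit lifts the price of at
most one item above $\delta$, so $\VCG\le s(1+\delta)+m\delta$.
\qed\end{proof}

\section{Non-Targeted Advertising and Near-Optimal Revenue}
\label{sec:nontargeted}

We now let the seller enlarge the original market as well. For an integer $c\ge1$,
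the \emph{$c$-fold market} has $c$ independent draws from each original bidder's
mixture. If the bidders are i.i.d., this simply adds $(c-1)n$ draws from the general
population. The benchmark $\OPT$ still refers to the original $n$ bidders.

\begin{theorem}
\label{thm:near}
In the $c$-fold market enlarged by the list of Theorem~\ref{thm:main},
\[
\VCG\;\ge\;\frac{1-8/K}{(1+1/\sqrt c\,)^2}\,\OPT .
\]
If all groups are constrained additive, then the denominator can be replaced by
$1+1/c$. In particular, $\VCG\ge(1-\epsilon)\OPT$ with $O((n+m)/\epsilon^2)$ extra
bidders, and with $O(n/\epsilon+m/\epsilon^2)$ in the constrained additive case.
\end{theorem}
\begin{proof}
Define $Z_j$ and $\theta_j$ using all $cn$ bidders of the $c$-fold market. Continue
to let $\mathcal U$ be a sum over the $n$ original bidders only. Then
\eqref{eq:lower} is unchanged. So are \eqref{eq:upper} and~\eqref{eq:upperadd},
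since Lemma~\ref{lem:bidder} uses only $\theta\ge\tau$. Lemma~\ref{lem:item}, applied
to the $c$-fold market, now gives $c\,\mathcal U\le\Theta/(1-\beta)$. Hence
\[
\OPT\;\le\;\frac{\Theta}{1-\beta}\Big(\frac{1-\beta+\beta/c}{\eta}+\frac1{c(1-\eta)}\Big)
\;\le\;\frac{\Theta}{1-\beta}\Big(\frac1\eta+\frac1{c(1-\eta)}\Big).
\]
For $\eta=\sqrt c/(1+\sqrt c)$ the last bracket equals $(1+1/\sqrt c)^2$. In the
constrained additive case, \eqref{eq:upperadd} gives
$\OPT\le(1+1/c)\,\Theta/(1-\beta)$. Combining these bounds with~\eqref{eq:lower}
proves the two inequalities. Finally take $K=\lceil16/\epsilon\rceil$, with
$c=\lceil16/\epsilon^2\rceil$ in general and $c=\lceil2/\epsilon\rceil$ in the
constrained additive case.
\qed\end{proof}

\paragraph{Lower bound.}
Near-optimal revenue requires a number of extra bidders proportional to $n$, however
they are targeted. We adapt the two-bidder example of Hartline and
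Roughgarden~\cite{HR09}.

\begin{proposition}
\label{prop:n}
Let $n\ge2$ and $b=1+s/(n-1)$. If $s$ extra bidders guarantee
$\VCG\ge(1-\epsilon)\OPT$ in every market with $n$ additive bidders and $m$ items,
then $\epsilon\ge1/(2b^2+2)$. In particular $\epsilon>0$, and
$s=\Omega(n/\sqrt\epsilon)$ whenever $\epsilon\le1/5$.
\end{proposition}
\begin{proof}
All values for items other than the first are uniform on $[0,\delta]$. For the first
item, bidder $1$ has a value uniform on $[b^2,b^2+\delta]$. The other bidders have
the regular distribution $\bG(x)=a/(a+x)$ with $a=1/(n-1)$.

Offer the first item to bidders $2,\dots,n$ in turn at price $z$, and then to bidder
$1$ at price $b^2$. As $z\to\infty$ the revenue tends to $1+b^2$, so
$\OPT\ge b^2+1$. After adding any $s$ bidders from the two groups, the expected
number of values above $x\ge b^2+\delta$ is at most $b/x$. The probability that there
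are two such values is at most $b^2/(2x^2)$. Thus
\[
\VCG\;\le\;b^2+m\delta+\int_{b^2}^\infty\frac{b^2}{2x^2}\,dx\;=\;b^2+\frac12+m\delta .
\]
Let $\delta\to0$.
\qed\end{proof}

\section{One Extra Bidder for One Item}
\label{sec:one}

For $m=1$, Theorem~\ref{thm:main} uses a constant number of recruits. We now reduce
this number to one, chosen by an explicit rule. We write $G_t$ for $G_{t,1}$.

\begin{theorem}
\label{thm:one}
For a single item, recruit one bidder from a group whose $60$th percentile is
highest. Then $\VCG\ge\frac38\OPT$ for every $n$, every $k$ and all mixture
probabilities.
\end{theorem}

In this section and the next we condition on the groups of all original bidders, so
the results also allow correlated groups. Let $F_i$ be the resulting regular cdf of
bidder $i$, and let $H$ be the cdf of the recruit. Let $h_i$ be the highest value
among the other original bidders, or zero if there are none.

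Without the recruit, the Vickrey auction earns $\sum_i\E[h_i\bF_i(h_i)]$. The recruit
raises the second-highest value above a level $x$ exactly when he and precisely one
original bidder exceed $x$. Hence
\begin{equation}
\label{eq:J}
\VCG=\sum_i\E[J_i(h_i)],\qquad\text{where}\quad
J_i(h)=h\bF_i(h)+\int_h^\infty\bF_i(x)\bH(x)\,dx .
\end{equation}

\begin{lemma}
\label{lem:pair}
If $\bH(y)\ge\bF_i(y)$, then $J_i(h)\ge y\bF_i(y)$ for all $h\le y$.
\end{lemma}
\begin{proof}
We may assume $y\bF_i(y)>0$. Take any $a>0$ with $a/(a+y)\le\bF_i(y)$.
By~\eqref{eq:qr}, both $\bF_i(x)$ and $\bH(x)$ are at least $a/(a+x)$ for $x\le y$.
So
\[
J_i(h)\;\ge\;\frac{ah}{a+h}+\int_h^y\frac{a^2}{(a+x)^2}\,dx\;=\;y\cdot\frac{a}{a+y}.
\]
Let $a/(a+y)$ increase to $\bF_i(y)$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
Let $M$ be the recruit's $60$th percentile, so that $\bH(M)=2/5\ge\bF_i(M)$ for all
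$i$. We claim that $J_i(h)\ge\frac35z\bF_i(z)$ whenever $z\ge h$.

Suppose first that $z>M$, and put $y=\max\{h,M\}$. Then $J_i(h)\ge y\bF_i(y)$, by
Lemma~\ref{lem:pair} if $y=M$ and directly if $y=h$. By~\eqref{eq:qr},
$y\bF_i(y)\ge F_i(y)\,z\bF_i(z)\ge\frac35z\bF_i(z)$.

Suppose next that $z\le M$. By~\eqref{eq:qr}, $\bH(x)\ge2M/(2M+3x)$ on $[0,M]$. Since
$\bH$ is non-increasing,
\[
J_i(h)\;\ge\;\bF_i(z)\int_0^z\bH
\;\ge\;\frac{z\bF_i(z)}{M}\int_0^M\bH
\;\ge\;\frac23\ln\frac52\cdot z\bF_i(z)\;\ge\;\frac35\,z\bF_i(z).
\]
This proves the claim.

We finish with Ronen's lookahead bound~\cite{R01}, which was also used for duplicate
bidders in~\cite{FLR19}. By Myerson~\cite{M81}, the optimal revenue is approached by
auctions that offer each bidder a price determined by the other bids. The expected
revenue from the highest bidder is then at most
$\sum_i\E[\sup_{z\ge h_i}z\bF_i(z)]$. By the claim and~\eqref{eq:J}, this is at most
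$\frac53\VCG$. Any other winner pays at most the second-highest original value, whose
expectation is at most $\VCG$. Hence $\OPT\le\frac83\VCG$.
\qed\end{proof}

\section{One Extra Bidder versus a Single Reserve}
\label{sec:reserve}

Sivan and Syrgkanis~\cite{SS13} study two tools for a seller who cannot discriminate
between bidders: advertising and an anonymous reserve price. Our last result compares
the two directly.

\begin{theorem}
\label{thm:reserve}
For a single item and any $y\ge0$, recruit one bidder from a group that maximizes
$\bG_t(y)$. The Vickrey auction with this recruit and no reserve earns at least as
much as the Vickrey auction with reserve $y$ on the original bidders.
\end{theorem}
\begin{proof}
The auction with reserve $y$ offers bidder $i$ the price $y_i=\max\{h_i,y\}$, so it
earns $\sum_i\E[y_i\bF_i(y_i)]$. If $h_i\ge y$, then $J_i(h_i)\ge y_i\bF_i(y_i)$ by
the definition of $J_i$. If $h_i<y$, the same inequality follows from
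Lemma~\ref{lem:pair}, because the choice of group ensures $\bH(y)\ge\bF_i(y)$. Now
sum over $i$ and apply~\eqref{eq:J}.
\qed\end{proof}

With one group, the Vickrey auction with the best reserve is the optimal
auction~\cite{M81}, and we recover the theorem of Bulow and Klemperer. With several
groups, Proposition~\ref{prop:n} shows that their exact comparison with the optimal
auction fails. Theorem~\ref{thm:reserve} shows that the exact comparison with the best
anonymous reserve holds for every mixture.

\end{document}
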